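\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\de}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\pv}{\mathrm{p.v.}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of the Schauder estimates for the $H^s(\Omega)$ energy]{A short proof of the global Schauder estimates\\ for minimizers of the $H^s(\Omega)$ energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fall and Ros-Oton found the optimal boundary regularity for the regional fractional Laplacian: $u\in C^{2s+\alpha}(\ov\Om)$ for the Neumann problem and $u/\delta^{2s-1}\in C^{1+\alpha}(\ov\Om)$ for the Dirichlet problem, with $\alpha$ below a critical exponent $\alpha_s$. We give a short proof that treats both problems with one compactness argument in $L^2$. It uses neither the extension problem nor any earlier boundary regularity result. We also give counterexamples with smooth data in the ball for $\alpha>\alpha_s$, and we correct by a factor $\frac12$ the boundary identity satisfied by $u/\delta^{2s-1}$.
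\end{abstract}

\maketitle

\section{Introduction and main results}

Let $s\in(0,1)$, let $\Om\subset\R^N$ be a bounded domain, and consider
\begin{equation}\label{energy}
\mathcal E(u)=\frac{c_{N,s}}4\int_\Om\int_\Om\frac{|u(x)-u(y)|^2}{|x-y|^{N+2s}}\,dx\,dy+\int_\Om fu\,dx,
\end{equation}
where $c_{N,s}$ is the normalizing constant of $(-\Delta)^s$. The class of competitors determines the boundary condition:

\smallskip
\noindent$\bullet$ minimizing in $H^s(\Om)$ gives the \textbf{Neumann problem};

\smallskip
\noindent$\bullet$ minimizing in $H^s_0(\Om)$, with $s>\frac12$, gives the \textbf{Dirichlet problem}.
\smallskip

In both cases the Euler--Lagrange operator is the regional fractional Laplacian, which is associated with the censored stable processes of \cite{BBC}. H\"older regularity up to the boundary was proved in \cite{AFR,F}, and the optimal Schauder estimates are due to Fall and Ros-Oton \cite{FR}. Our purpose is to derive these estimates directly from the weak formulation.

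The critical exponent of \cite{FR} is $\alpha_s=\beta_1-2s$, where $\beta_1$ is the smallest solution $z>\max\{0,2s-1\}$ of
\begin{equation}\label{critical}
\Gamma(z+1)\Gamma(2s-z)\sin\pi(s-z)=\Gamma(2s)\sin\pi s .
\end{equation}
This is the equation in \cite[Remark 1.4]{FR}, rewritten with the reflection formula. Lemma~\ref{symbol} below shows that $\alpha_s\in(0,1-s)$ and $2s+\alpha_s>1$. We write $\nu$ for the exterior unit normal of $\de\Om$.

\begin{theorem}[Neumann problem]\label{thmN}
Let $s\in(0,1)$ and $0<\alpha<\alpha_s$, with $2s+\alpha\ne1$. Assume that $\Om$ is a bounded $C^{\max(1,2s+\alpha)}$ domain and that $f\in C^\alpha(\ov\Om)$ has zero mean. Then the minimizer $u$ of \eqref{energy} in $H^s(\Om)$, normalized to have zero mean, satisfies
\[
\|u\|_{C^{2s+\alpha}(\ov\Om)}\le C\|f\|_{C^\alpha(\ov\Om)},\qquad C=C(N,s,\alpha,\Om).
\]
If $2s+\alpha>1$, then $\de_\nu u=0$ on $\de\Om$.

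For each $\alpha>\alpha_s$ and $\Om=B_1$, there is $f\in C^\infty(\ov\Om)$ with zero mean such that $u\notin C^{2s+\alpha}(\ov\Om)$.
\end{theorem}

For a $C^{2,\beta}$ domain, fix a function $\delta\in C^{2,\beta}(\ov\Om)$ that is positive in $\Om$ and equals $\operatorname{dist}(\cdot,\de\Om)$ near $\de\Om$. Let $H_{\de\Om}$ be the mean curvature, normalized to be $1$ for the unit ball.

\begin{theorem}[Dirichlet problem]\label{thmD}
Let $s\in(\frac12,1)$ and $0<\alpha<\min\{\alpha_s,2s-1,\beta\}$. Assume that $\Om$ is a bounded $C^{2,\beta}$ domain and that $f\in C^\alpha(\ov\Om)$. If $u$ minimizes \eqref{energy} in $H^s_0(\Om)$, then $\psi=u/\delta^{2s-1}$ satisfies
\[
\|\psi\|_{C^{1+\alpha}(\ov\Om)}\le C\|f\|_{C^\alpha(\ov\Om)},\qquad C=C(N,s,\alpha,\Om),
\]
and
\begin{equation}\label{identity}
\de_\nu\psi=-\frac{N-1}{2}\,H_{\de\Om}\,\psi\qquad\text{on }\de\Om .
\end{equation}

For each $\alpha>\alpha_s$ and $\Om=B_1$, there is $f\in C^\infty(\ov\Om)$ such that $\psi\notin C^{1+\alpha}(\ov\Om)$.
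\end{theorem}

\begin{remark}
These are Theorems 1.1 and 1.3 of \cite{FR}, with one correction. In the arXiv version of \cite{FR}, to which our numbering refers, \eqref{identity} is stated without the factor $\frac12$. This factor comes from Taylor's formula and is missing from the function $\mu_1$ in \cite[Lemma 6.1]{FR}. The explicit solution in Remark~\ref{half} shows that, for $N\ge2$, the identity is false without it.
\end{remark}

The proof in \cite{FR} classifies the 1D solutions by the Caffarelli--Silvestre extension and a Sturm--Liouville expansion. It then establishes mapping properties of the operator in H\"older spaces and runs two blow-up arguments in $L^\infty$. Both the compactness and the reduction to one dimension rely on the boundary regularity theory of \cite{F}. We avoid these tools as follows.

\smallskip
\noindent$\bullet$ The 1D symbol is a series of simple fractions with coefficients of one sign. This locates its complex zeros in a few lines, and the residue theorem then classifies the 1D solutions.

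\smallskip
\noindent$\bullet$ We measure errors in $L^2$ and use only test functions with zero mean. A single Caccioppoli inequality then gives both the reduction to one dimension and the compactness.

\smallskip
\noindent$\bullet$ In this setting the error made by an approximate solution may be as singular as $\operatorname{dist}(\cdot,\de\Om)^{-s}$. Ordinary linear functions are therefore good enough for the Neumann problem. For the Dirichlet problem the curvature enters through one derivative of one integral.

\begin{remark}[Borrowed ideas]
The overall plan, a Liouville theorem followed by a blow-up, and the correction of $\delta^{2s-1}$ by a multiple of $\delta^{2s}$ are those of \cite{FR}. The monotone quantity in the blow-up and the use of tangential increments come from \cite{Se,RS}. Equations modulo constants go back to \cite{DSV}.

The closest later work is \cite{DRVW}, which concerns a different Neumann problem. It proves general 1D Liouville theorems with a distributional Mellin transform, and handles fast growth by differentiating the equation or by test functions with vanishing moments. Its authors point out that this method can reprove the Liouville theorem of \cite{FR}. Lemma~\ref{oneD} is an elementary version of it. The argument that locates the zeros is familiar from the theory of meromorphic L\'evy processes \cite{KKP}.
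\end{remark}

\subsection{Preliminaries and definitions}

Let $K(x)=|x|^{-N-2s}$. For an open set $U\subset\R^N$ we put
\begin{align*}
L_Uv(x)&=\pv\int_U\big(v(x)-v(y)\big)K(x-y)\,dy,\\
D_U(v,\vp)&=\frac12\int_U\int_U\big(v(x)-v(y)\big)\big(\vp(x)-\vp(y)\big)K(x-y)\,dx\,dy .
\end{align*}
To treat the two problems together, set
\[
V(U)=H^s(U),\ \ \kappa=0\quad\text{(Neumann)},\qquad V(U)=H^s_0(U),\ \ \kappa=2s-1\quad\text{(Dirichlet)}.
\]
We write $v\in V_{\rm loc}(U)$ if $\eta v\in V(U)$ for every $\eta\in C^\infty_c(\R^N)$. After multiplying $f$ by a constant, the minimizer $u\in V(\Om)$ solves
\begin{equation}\label{weak}
D_\Om(u,\vp)=\int_\Om f\vp\qquad\text{for all }\vp\in V(\Om).
\end{equation}
Poincar\'e's inequality gives $\|u\|_{L^2(\Om)}\le C\|f\|_{L^2(\Om)}$.

For a function $v$ on $U$ we write $\|v\|_r=\big(r^{-N}\int_{U\cap B_r}v^2\big)^{1/2}$. We will use the growth condition
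\begin{equation}\label{growth}
\|v\|_R\le MR^\sigma\quad\text{for all }R\ge1,\qquad\text{where }\sigma<2s+1 .
\end{equation}
Summing over dyadic annuli, it gives $\int_{U\setminus B_R}|v(y)|\,|y|^{-N-2s-1}dy\le CMR^{\sigma-2s-1}$.

\begin{definition}
A \emph{test function} in $U$ is a function $\vp\in V(U)$ with bounded support and $\int_U\vp=0$.
\end{definition}

Let $v\in V_{\rm loc}(U)$ satisfy \eqref{growth}, and let $\vp$ be a test function supported in $B_{R_0}$, with $R_0\ge1$. Let $R\ge2R_0$, and let $E,E'$ be bounded sets with $U\cap B_R\subset E\subset E'\subset U$. Since $\int\vp=0$,
\[
D_{E'}(v,\vp)-D_E(v,\vp)=\int_U\vp(x)\int_{E'\setminus E}\Big[v(x)K(x-y)-v(y)\big(K(x-y)-K(y)\big)\Big]dy\,dx .
\]
Hence $D_E(v,\vp)$ has a limit as $E$ exhausts $U$. We still call it $D_U(v,\vp)$, and we have
\begin{equation}\label{tail}
|D_U(v,\vp)-D_E(v,\vp)|\le C_{R_0}M\big(R^{-2s}+R^{\sigma-2s-1}\big)\|\vp\|_{L^2}.
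\end{equation}

Apart from basic properties of $H^s$ (density, traces, Rellich's theorem), the estimates use only the following three standard facts. Throughout, $d$ is the distance to the boundary.

\smallskip
\noindent(a) \emph{Hardy's inequality.} In a half-space, $\|d^{-t}\vp\|_{L^2}\le C\|\vp\|_{H^t}$ for $0<t<\frac12$; see \cite[Section 1.4]{Gr}. Take $t=s/2$, flatten the boundary and use the Cauchy--Schwarz inequality. For the epigraph $U$ of any $1$-Lipschitz function this gives
\begin{equation}\label{hardy}
\int_{U\cap B_R}d^{-s}|\vp|\le C_R\|\vp\|_{H^s(U)} .
\end{equation}

\noindent(b) \emph{Interior regularity.} Let $w\in L^2(\R^N)$ vanish outside $B_1$ and solve $L_{\R^N}w-Ww=g$ in $B_{3/4}$ in the sense of distributions, where $W$ is smooth with bounded derivatives. Then
\begin{align*}
\|w\|_{C^\tau(B_{1/2})}&\le C\big(\|w\|_{L^2}+\|g\|_{L^\infty(B_{3/4})}\big)&&\text{if }0<\tau<2s,\\
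\|w\|_{C^{2s+\alpha}(B_{1/2})}&\le C\big(\|w\|_{L^2}+\|g\|_{C^\alpha(B_{3/4})}\big)&&\text{if }\alpha\in(0,1),\ 2s+\alpha\notin\mathbb N .
\end{align*}
The constants depend on $W$ only through its $C^k$ norms. This is local regularity for an elliptic pseudodifferential operator of order $2s$; see \cite[Chapter 13, Section 8]{Ta}.

\smallskip
\noindent(c) \emph{From local to global H\"older norms.} In a bounded Lipschitz domain, for $\tau\in(0,2)\setminus\{1\}$,
\[
\|v\|_{C^\tau(\ov\Om)}\le C\sup_{x\in\Om}\|v\|_{C^\tau(B_{d(x)/4}(x))}.
\]
To see this, join two nearby points by a chain of such balls whose radii first increase and then decrease geometrically.

\subsection{Organization of the paper}

Sections \ref{s2} and \ref{s3} classify the solutions in the half-line and in the half-space. Section~\ref{s4} provides approximate solutions in curved domains, and Section~\ref{s5} expands $u$ in terms of them. The two theorems are deduced in Section~\ref{s6}.

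\section{1D homogeneities}\label{s2}

In this section $L=L_{\R_+}$. For $-1<\re z<2s$ we have
\begin{equation}\label{powers}
Lx^z=m(z)x^{z-2s},\qquad m(z)=\int_0^1\frac{(1-y^z)(1-y^{2s-1-z})}{(1-y)^{1+2s}}\,dy .
\end{equation}
As in \cite{BBC}, this follows by scaling and by substituting $1/y$ for $y$ in the part $y>1$ of the integral. In particular $Lx^{2s-1}=0$.

\begin{lemma}\label{symbol}
The function $m$ extends meromorphically to the strip $S=\{-1<\re z<2s+1\}$, where its only pole is a simple one at $2s$. Its zeros in $S$, listed with multiplicity, are $0$, $2s-1$ and $\beta_1$, and
\[
\max\{1,2s\}<\beta_1<1+s .
\]
Moreover, $|m(z)|\ge c>0$ when $z\in S$ and $|\im z|$ is large.
\end{lemma}

\begin{proof}
Write $(1-y)^{-1-2s}=\sum_{k\ge0}c_ky^k$, where $c_k>0$ and $c_k=O(k^{2s})$. Put
\[
w=z(z+1-2s),\qquad\lambda_k=(k+1)(k+2s),
\]
so that $\lambda_k-w=(k+1+z)(k+2s-z)$. Then
\[
\int_0^1y^k(1-y^z)(1-y^{2s-1-z})\,dy=(2k+2s+1)\Big(\frac1{\lambda_k}-\frac1{\lambda_k-w}\Big),
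\]
and therefore
\[
m(z)=-wF(w),\qquad F(w)=\sum_{k\ge0}\frac{b_k}{\lambda_k-w},\qquad b_k=\frac{(2k+2s+1)c_k}{\lambda_k}>0 .
\]
The terms of the series are $O(k^{2s-3})$, so this formula gives the extension and its pole.

We have $\im F(w)=\im w\sum b_k|\lambda_k-w|^{-2}$, and $F>0$ on $(-\infty,\lambda_0)$. Thus every zero of $F$ is real and larger than $\lambda_0$. The points of $S$ where $w>\lambda_0$ form the interval $(2s,2s+1)$, which $w$ maps increasingly onto $(\lambda_0,\lambda_1)$. There $F'>0$, and $F$ runs from $-\infty$ to $+\infty$. So, besides the roots $0$ and $2s-1$ of $w$, the function $m$ has exactly one zero $z_1$ in $S$. It is simple, with $m>0$ on $(2s,z_1)$ and $m<0$ on $(z_1,2s+1)$.

If $z\in S$ and $|\im z|$ is large, then $-\re w\asymp|w|$ and all the terms of $F$ have positive real part. Hence $|m(z)|\ge|w|\re\frac{b_0}{\lambda_0-w}\ge c$.

Finally, expand \eqref{powers} into four Beta integrals, continued analytically in the exponent of $1-y$. With the reflection formula we get
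\begin{align*}
m(z)&=\Gamma(-2s)\Big(\frac1{\Gamma(1-2s)}-\frac{\Gamma(z+1)}{\Gamma(z+1-2s)}-\frac{\Gamma(2s-z)}{\Gamma(-z)}\Big)\\
&=\frac{\Gamma(z+1)\Gamma(2s-z)\sin\pi(s-z)}{\Gamma(2s+1)\sin\pi s}-\frac1{2s},
\end{align*}
where the last expression also holds for $s=\frac12$ by continuity. So $m(z)=0$ is the equation \eqref{critical}, and $z_1=\beta_1$. Since $m(1+s)=-\frac1{2s}<0$, we have $\beta_1<1+s$. If $2s<1$, then $m(1)=\frac1{1-2s}>0$, so $\beta_1>1$.
\end{proof}

Let $p(x)=x^{2s-1}$ if $s\ne\frac12$, and $p(x)=\log x$ if $s=\frac12$.

\begin{lemma}[1D Liouville theorem]\label{oneD}
Let $v$ satisfy \eqref{growth} in $\R_+$ with $0<\sigma<\beta_1$. Assume that $\int_0^\infty vL\phi=0$ for every $\phi\in C^\infty_c(\R_+)$ with zero mean. Then $v$ is a linear combination of $1$ and $p$.
\end{lemma}

\begin{proof}
For such $\phi$ we have $|L\phi|\le C(1+x)^{-2-2s}$, so the hypothesis makes sense. It is invariant under dilations. Since finite-dimensional spaces are closed, it suffices to treat the averages $\int v(\lambda x)\eta(\lambda)\,d\lambda$ with $\eta\in C^\infty_c(\R_+)$. We may thus assume that $v$ is smooth and that $|(x\de_x)^kv|\le C_k(x^{-1/2}+x^\sigma)$ for all $k$.

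For $-1<c<2s+1$, let $X_c$ be the space of smooth functions with $|(x\de_x)^kw|\le C_kx^c$ for all $k$. For $w\in X_c$, the function $Lw$ is defined up to a constant, by adding $w(y)y^{-1-2s}1_{\{y>1\}}$ to the integrand. Hence
\[
Tw=x^{1+2s}(Lw)'
\]
is well defined, and the hypothesis says that $Tv=0$. The operator $T$ commutes with dilations, so $Tw(x)=\langle\mu,w(x\,\cdot)\rangle$ for a distribution $\mu$ on $\R_+$. Away from $y=1$, this distribution is a function of size $O((1+y)^{-2-2s})$. It follows that $T$ maps $X_c$ into itself and that $\widetilde m(z)=\langle\mu,y^z\rangle$ is holomorphic in $S$. By \eqref{powers}, $\widetilde m(z)=(z-2s)m(z)$, so $\widetilde m$ and $m$ have the same zeros.

Use a smooth cutoff to write $v=v_0+v_\infty$, with $v_0=0$ for $x>2$ and $v_\infty=0$ for $x<1$. Then $v_0\in X_c$ for $c\le-\frac12$ and $v_\infty\in X_c$ for $c\ge\sigma$. So
\[
g=Tv_0=-Tv_\infty
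\]
belongs to $X_c$ both for $c$ near $-1$ and for $c$ near $2s+1$. Its Mellin transform $\widehat g(z)=\int_0^\infty g(x)x^{-z-1}dx$ is therefore holomorphic in $S$, and it decays rapidly in closed substrips.

Fix $-1<a<\min\{-\frac12,2s-1\}$ and $\max\{\sigma,2s\}<b<\beta_1$. Then $\widehat g=\widetilde m\,\widehat v_0$ on the line $\re z=a$, and $\widehat g=-\widetilde m\,\widehat v_\infty$ on the line $\re z=b$. Fourier inversion in the variable $\log x$ gives
\[
v(x)=\frac1{2\pi i}\Big(\int_{\re z=a}-\int_{\re z=b}\Big)\frac{\widehat g(z)}{\widetilde m(z)}\,x^z\,dz .
\]
By Lemma~\ref{symbol} the residue theorem applies, and the only possible poles between the two lines are $0$ and $2s-1$. They are simple if $s\ne\frac12$, and they merge into a double pole if $s=\frac12$.
\end{proof}

\section{Liouville theorem in the half-space}\label{s3}

We begin with the only a priori estimate that we need at the boundary.

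\begin{lemma}\label{cacc}
Let $U$ be an open set containing $B_{1/4}(e_N/2)$, and let $v\in V_{\rm loc}(U)$ satisfy \eqref{growth}. Assume that $|D_U(v,\vp)|\le M\|\vp\|_{H^s(U)}$ for all test functions supported in $B_2$. Then $\|v\|_{H^s(U\cap B_1)}\le CM$, with $C=C(N,s,\sigma)$.
\end{lemma}

\begin{proof}
We may take $M=1$. Fix $\eta\in C^\infty_c(B_2)$ with $\eta=1$ in $B_1$, and $\xi\in C^\infty_c(B_{1/4}(e_N/2))$ with $\int\xi=1$. Put $E=U\cap B_4$ and $X^2=D_E(\eta v,\eta v)$. The test function $\vp=\eta^2v-\xi\int_U\eta^2v$ satisfies $\|\vp\|_{H^s(U)}\le C(1+X)$. So \eqref{tail} gives $|D_E(v,\vp)|\le C(1+X)$. We also have $|D_E(v,\xi)|=|\int_EvL_E\xi|\le C$. Hence
\[
X^2=D_E(v,\eta^2v)+\frac12\int_E\int_Ev(x)v(y)\big(\eta(x)-\eta(y)\big)^2K(x-y)\,dx\,dy\le C(1+X),
\]
and $X\le C$.
\end{proof}

We write $x=(x',x_N)$, $\R^N_+=\{x_N>0\}$ and $B_R^+=B_R\cap\R^N_+$. For $\sigma<2s+1$, let $\mathcal S_\sigma$ be the space of all $v\in V_{\rm loc}(\R^N_+)$ that satisfy \eqref{growth} for some $M$, and such that $D_{\R^N_+}(v,\vp)=0$ for every test function $\vp$.

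\begin{theorem}\label{liouville}
If $v\in\mathcal S_\sigma$ and $0<\sigma<\beta_1$, then $v=(b+a\cdot x')x_N^\kappa$ for some $b\in\R$ and $a\in\R^{N-1}$. If $\sigma<\kappa+1$, then $a=0$.
\end{theorem}

\begin{proof}
\emph{Step 1. Functions of $x_N$.} Suppose that $v=v(x_N)$. Fix $\xi\in C^\infty_c(\R^{N-1})$ with $\int\xi=1$, and test with $\vp=\xi(x')\phi(x_N)$. Note that
\[
\int_{\R^{N-1}}K(x',t)\,dx'=A|t|^{-1-2s},\qquad A=\int_{\R^{N-1}}K(\zeta,1)\,d\zeta .
\]
If $\phi\in C^\infty_c(\R_+)$ has zero mean, then $|L_{\R^N_+}\vp|\le C(1+|x|)^{-N-2s-1}$. Integrating in $x'$ gives
\[
0=D_{\R^N_+}(v,\vp)=\int_{\R^N_+}vL_{\R^N_+}\vp=A\int_0^\infty vL_{\R_+}\phi .
\]
By Lemma~\ref{oneD}, $v=c_0+c_1p(x_N)$.

In the Dirichlet case $v$ has zero trace, so $c_0=0$. If $s\le\frac12$, then $p\notin H^s(B_1^+)$, so $c_1=0$. In the Neumann case with $s>\frac12$, take $\phi=\phi_1-\phi_2$. Here $\phi_1\in C^\infty_c([0,\infty))$ is nonincreasing with $\phi_1(0)=1$, and $\phi_2\in C^\infty_c(\R_+)$ has the same integral. The double integrals now converge absolutely, and $D_{\R_+}(p,\phi_2)=0$ because $L_{\R_+}p=0$. Thus $c_1AD_{\R_+}(p,\phi_1)=0$. Since $p$ is increasing, $D_{\R_+}(p,\phi_1)<0$, and again $c_1=0$. In all cases $v$ is a multiple of $x_N^\kappa$.

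\smallskip
\emph{Step 2. Solutions are polynomials in $x'$.} Let $v\in\mathcal S_\sigma$, for any $\sigma<2s+1$. Lemma~\ref{cacc}, applied to $R^{-\sigma}v(R\,\cdot)$, gives $D_{B_R^+}(v,v)\le CR^{N+2\sigma-2s}$ for $R\ge1$. If $e_*$ is a tangential vector and $R\ge|e_*|$, then
\[
\int_{B_R^+}|v(x+e_*)-v(x)|^2dx\le C|e_*|^{2s}D_{B_{2R}^+}(v,v).
\]
To see this, compare both values with $v(y)$ and average over $y\in B_{|e_*|}(x)\cap\R^N_+$. Hence a tangential difference maps $\mathcal S_\sigma$ into $\mathcal S_{\sigma-s}$. If $\sigma-ks<-N/2$, letting $R\to\infty$ in \eqref{growth} shows that $\mathcal S_{\sigma-ks}=\{0\}$. So all tangential differences of $v$ of order $k$ vanish, and $v$ is a polynomial in $x'$ with coefficients depending on $x_N$.

\smallskip
\emph{Step 3. Conclusion.} Let $v\ne0$ be as in the statement, and let $\ell$ be its degree in $x'$. Its coefficients of order $\ell$ are multiples of tangential differences of $v$. They belong to $\mathcal S_\sigma$, so by Step 1 they are multiples of $x_N^\kappa$. By the equivalence of norms on polynomials, $\|v\|_R\ge cR^{\ell+\kappa}$. Thus $\ell+\kappa\le\sigma<2$, and
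\[
v=v_0(x_N)+(a\cdot x')x_N^\kappa,
\]
with $a=0$ if $\sigma<\kappa+1$. Finally, $v_0=\frac12\big(v(x',x_N)+v(-x',x_N)\big)$ belongs to $\mathcal S_\sigma$, so Step 1 applies to it as well.
\end{proof}

\section{Approximate solutions in curved domains}\label{s4}

From now on we work under the assumptions of Theorem~\ref{thmN} or Theorem~\ref{thmD}, and
\[
\sigma=2s+\alpha<\beta_1 .
\]
In the Dirichlet case we decrease $\beta$ so that $\alpha<\beta<2s-1$.

Given a boundary point, choose coordinates in which it is the origin and
\[
\Om\cap B_{4r_0}=\{\rho>0\}\cap B_{4r_0},\qquad\rho(x)=x_N-\gamma(x').
\]
Here $\gamma$ is compactly supported and as regular as $\de\Om$, with $\gamma(0)=0$, $\nabla\gamma(0)=0$ and $|\nabla\gamma|\le\frac14$. The small radius $r_0$, the norm of $\gamma$ and the modulus of continuity of $\nabla\gamma$ can be taken independent of the boundary point. The same is then true of all the estimates below. The shear
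\[
\Phi(x)=(x',x_N+\gamma(x'))
\]
preserves volume and maps $\R^N_+$ onto $\{\rho>0\}$.

Fix $\chi\in C^\infty_c(B_{3r_0})$ with $\chi=1$ in $B_{2r_0}$. For $1\le i\le N-1$, define the following elements of $V(\Om)$:
\begin{align*}
&P_0=1,&&P_i=x_i&&\text{(Neumann)},\\
&P_0=\chi\rho^{2s-1}(1+h\rho),&&P_i=\chi\rho^{2s-1}x_i&&\text{(Dirichlet)},
\end{align*}
where
\[
h=\tfrac12\Delta\gamma(0)=\tfrac{N-1}2H_{\de\Om}(0).
\]
Their orders of vanishing at the origin are $\kappa_0=\kappa$ and $\kappa_i=\kappa+1$. We keep only those with $\kappa_i<\sigma$; that is, we discard the $x_i$ in the Neumann case with $\sigma<1$.

\begin{proposition}\label{approx}
For each $P_i$ there are a constant $c$ and a function $g$ such that $D_\Om(P_i,\vp)=\int_\Om(c+g)\vp$ for all $\vp\in V(\Om)$ supported in $B_{r_0}$, and
\begin{equation}\label{error}
|g(x)|\le C|x|^\alpha\Big(\frac{|x|}{d(x)}\Big)^s\qquad\text{in }\Om\cap B_{r_0}.
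\end{equation}
In the Neumann case, also $|\nabla g|\le Ct^{\alpha-1}$ in $B_{t/2}(te_N)$ for $0<t\le r_0/2$.
\end{proposition}

By \eqref{hardy} and density, it is enough to consider smooth $\vp$, with compact support in $\Om$ in the Dirichlet case. Moreover, $D_\Om(P_i,\vp)$ is the limit of the integrals of $\vp$ against the truncations of $L_\Om P_i$. Any truncation that is symmetric in $x$ and $y$ may be used.

\begin{proof}[Proof in the Neumann case]
Only $P_i=x_i$ needs an argument, so $N\ge2$ and $\sigma>1$. Let $K_1(x)=|x|^{2-N-2s}/(N+2s-2)$. As in \cite[Lemma 4.3]{FR}, we use the divergence theorem:
\[
\int_{\Om\setminus B_\e(x)}(x_i-y_i)K(x-y)\,dy=\int_{\de\Om}\nu_i(y)\min\{K_1(x-y),K_1(\e e_N)\}\,dS(y).
\]
The area of $\de\Om\cap B_r(x)$ is at most $Cr^{N-1}$ for all $x$ and $r$, and $K_1(x-y)\le Cd(x)^{-s}|x-y|^{2-N-s}$ for $y\in\de\Om$. Hence
\begin{equation}\label{layer}
\int_{\de\Om\cap B_r(x)}K_1(x-y)\,dS(y)\le Cd(x)^{-s}r^{1-s}.
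\end{equation}
We may therefore let $\e\to0$ by dominated convergence. This gives the weak equation with
\[
c=\int_{\de\Om}\nu_iK_1\,dS,\qquad g(x)=\int_{\de\Om}\nu_i(y)\big(K_1(x-y)-K_1(y)\big)\,dS(y).
\]
The integral defining $c$ converges because $|\nu_i(y)|\le C|y|^{\sigma-1}$.

By \eqref{layer}, the region $|y|<2|x|$ contributes at most $C|x|^{\sigma-s}d(x)^{-s}+C|x|^\alpha$ to $|g(x)|$. The region $|y|>2|x|$ contributes at most $C|x|\int_{|y|>2|x|}|y|^{\alpha-N}dS\le C|x|^\alpha$. This proves \eqref{error}. Finally, for $x\in B_{t/2}(te_N)$,
\[
|\nabla g(x)|\le C\int_{\de\Om}|y|^{\sigma-1}(t+|y|)^{1-N-2s}\,dS(y)\le Ct^{\alpha-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof in the Dirichlet case]
We may replace $\Om$ by $\{\rho>0\}$. Indeed, in $B_{r_0}$ this changes $L_\Om P_i$ by $P_i$ times a bounded function, that is, by $O(|x|^{2s-1})$. We have $P_i(\Phi(x))=p(x_N)\Psi(x)$, where
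\[
\Psi\in C^2_c(\R^N),\qquad\de_N\Psi(0)=h\Psi(0).
\]

\emph{Step 1. Reduction to one variable.} Write $y=x+\tau(\zeta,1)$, with $\tau>-x_N$ and $\zeta\in\R^{N-1}$. Then $K(\Phi(x)-\Phi(y))\,dy=|\tau|^{-1-2s}q\,d\zeta\,d\tau$, where
\[
q=K\Big(\zeta,\ 1+\int_0^1\nabla\gamma(x'+\lambda\tau\zeta)\cdot\zeta\,d\lambda\Big)\asymp(1+|\zeta|)^{-N-2s}.
\]
Truncating at $|\tau|>\e$, we find $L_{\{\rho>0\}}P_i(\Phi(x))=I_1(x)-I_2(x)$, with
\begin{align*}
I_1(x)&=\pv\int_{-x_N}^\infty\frac{p(x_N)-p(x_N+\tau)}{|\tau|^{1+2s}}\,G(x,\tau)\,d\tau,&G&=\int\Psi(y)\,q\,d\zeta,\\
I_2(x)&=p(x_N)\ \pv\int_{-x_N}^\infty\frac{\tau J(x,\tau)}{|\tau|^{1+2s}}\,d\tau,&J&=\int\frac{\Psi(y)-\Psi(x)}\tau\,q\,d\zeta .
\end{align*}
For fixed $\zeta$, both $\Psi(y)$ and $(1+|\zeta|)^{N+2s}q$ are functions of $(x,\tau,\tau\zeta)$ whose $C^{1,\beta}$ norms are bounded independently of $\zeta$. So, as a function of $(x,\tau)$, the integrand of $G$ has $C^{1,\beta}$ norm at most $C(1+|\zeta|)^{1+\beta-N-2s}$. In the same way, the integrand of $J$ has $C^{0,1}$ norm at most $C(1+|\zeta|)^{2-N-2s}$. Both bounds are integrable in $\R^{N-1}$, since $2s>1$. Therefore
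\[
\|G\|_{C^{1,\beta}(\R^{N+1})}+\|J\|_{C^{0,1}(\R^{N+1})}\le C .
\]
In particular the principal values converge locally uniformly in $\R^N_+$.

\smallskip
\emph{Step 2. The role of $h$.} At $(x,\tau)=(0,0)$ we have
\[
q=K(\zeta,1),\qquad\de_\tau q=\tfrac12\big(D^2\gamma(0)\zeta\big)\cdot\nabla_\zeta K(\zeta,1).
\]
Discarding odd terms and integrating by parts in $\zeta$, we obtain
\begin{equation}\label{cancel}
\de_\tau G(0,0)=A\big(\de_N\Psi(0)-\tfrac12\Delta\gamma(0)\Psi(0)\big)=0 .
\end{equation}

\emph{Step 3. The two integrals.} Let $r=|x|<1$. We have $|J(x,\tau)-J(x,0)|\le C\min\{|\tau|,1\}$ and $\pv\int_{-x_N}^\infty\tau|\tau|^{-1-2s}d\tau=x_N^{1-2s}/(2s-1)$. Hence
\[
I_2(x)=\frac{J(x,0)}{2s-1}+O(x_N^{2s-1})=\frac{J(0,0)}{2s-1}+O(r^{2s-1}).
\]

Since $L_{\R_+}p=0$, in $I_1$ we may replace $G(x,\tau)$ by $G(x,\tau)-G(x,0)=:\tau G_1(x,\tau)$. By Step 1 and \eqref{cancel},
\[
|G_1(x,\tau)|\le C\min\Big\{(r+|\tau|)^\beta,\frac1{|\tau|}\Big\},\qquad|G_1(x,\tau)-G_1(0,\tau)|\le C\min\Big\{r^\beta,\frac r{|\tau|}\Big\}.
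\]
We compare $I_1(x)$ with the constant $c_1=-\int_0^\infty p(\tau)G_1(0,\tau)\tau^{-2s}d\tau$. The range $\tau<r$ contributes $O(r^\beta)$ to $c_1$, and it contributes to $I_1(x)$ at most
\[
Cr^\beta\int_{-1}^{r/x_N}\frac{|1-(1+t)^{2s-1}|}{|t|^{2s}}\,dt\le Cr^\beta\Big(1+\log\frac r{x_N}\Big).
\]
For $\tau>r$, concavity gives $0\le p(x_N)+p(\tau)-p(x_N+\tau)\le r^{2s-1}$. As $\beta<2s-1$, this range contributes to $|I_1(x)-c_1|$ at most
\[
Cr^{2s-1}\int_r^\infty\tau^{\beta-2s}d\tau+C\int_r^\infty\min\Big\{r^\beta,\frac r\tau\Big\}\frac{d\tau}\tau\le Cr^\beta(1+|\log r|).
\]
Since $\alpha<\beta$, $|\Phi(x)|\asymp r$ and $d(\Phi(x))\asymp x_N$, the bound \eqref{error} follows.
\end{proof}

\section{Expansion near the boundary}\label{s5}

Put $\Phi_r(x)=\Phi(rx)/r$. As $r\to0$, the maps $\Phi_r$ tend to the identity in $C^1_{\rm loc}$, and
\begin{equation}\label{limitP}
r^{-\kappa_0}P_0(r\Phi_r(x))\to x_N^\kappa,\qquad r^{-\kappa_i}P_i(r\Phi_r(x))\to x_ix_N^\kappa\quad(i\ge1),
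\end{equation}
uniformly on bounded subsets of $\R^N_+$. These convergences are also uniform with respect to the boundary point. The limits are linearly independent, so there is $r_1\in(0,r_0)$ such that
\begin{equation}\label{norms}
\Big\|\sum_ic_iP_i\Big\|_r\asymp\sum_i|c_i|r^{\kappa_i}\qquad\text{for }0<r\le r_1 .
\end{equation}

\begin{proposition}\label{expansion}
Let $u\in V(\Om)$ solve \eqref{weak}, with $\|u\|_{L^2(\Om)}+\|f\|_{C^\alpha(\ov\Om)}\le1$. At each boundary point there is $P=\sum c_iP_i$, with $|c_i|\le C$, such that
\[
\|u-P\|_t\le Ct^\sigma\qquad\text{for all }t>0 .
\]
The constant $C$ depends only on $N$, $s$, $\alpha$ and $\Om$.
\end{proposition}

\begin{proof}
\emph{Step 1. Comparing scales.} For $r\le r_1$, let $Q_r=\sum c_i(r)P_i$ be the orthogonal projection of $u$ onto the span of the $P_i$ in $L^2(\Om\cap B_r)$. The function
\[
\theta(r)=1+\sup_{r\le t\le r_1}t^{-\sigma}\|u-Q_t\|_t
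\]
is nonincreasing, and $\theta(r)\le1+r^{-\sigma-N/2}$. If $r\le t\le t'\le\min\{2t,r_1\}$, then $\|Q_t-Q_{t'}\|_t\le C\theta(r)t^\sigma$. We use \eqref{norms} and sum over dyadic scales. Since $\kappa_i<\sigma$, for $r\le t\le r_1$ we get
\begin{equation}\label{coeff}
|c_i(r)-c_i(t)|\le C\theta(r)t^{\sigma-\kappa_i},\qquad|c_i(t)|\le Ct^{-\kappa_i-N/2},
\end{equation}
where the second bound comes from $\|Q_t\|_t\le\|u\|_t$. In particular $|c_i(r)|\le C\theta(r)$, and
\begin{equation}\label{allscales}
\|u-Q_r\|_t\le C\theta(r)t^\sigma\qquad\text{for all }t\ge r .
\end{equation}
It suffices to prove that $\theta\le C$. Then $c_i(r)$ converges as $r\to0$ by \eqref{coeff}, and the proposition is the limit of \eqref{allscales}.

\smallskip
\emph{Step 2. Blow-up.} Suppose that there is no such bound. Choosing radii that almost attain the supremum, we find solutions $u_n$, boundary points and radii $r_n$ (indexed by $n\ge2$) such that
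\[
\theta_n:=\theta(r_n)\to\infty,\qquad\|u_n-Q_{r_n}\|_{r_n}\ge\tfrac12\theta_nr_n^\sigma .
\]
Here $\theta$, $Q_r$, $P_i$ and the coordinates are those of the $n$-th solution and boundary point. Necessarily $r_n\to0$. Divide \eqref{coeff} by $\theta_n$, and let first $n\to\infty$ and then $t\to0$. This gives
\begin{equation}\label{smallc}
c_i(r_n)/\theta_n\to0 .
\end{equation}
In $\Om_n=\Om/r_n$, define
\[
v_n(x)=\frac{(u_n-Q_{r_n})(r_nx)}{\theta_nr_n^\sigma}.
\]
By \eqref{allscales}, these functions satisfy \eqref{growth} with $M$ independent of $n$. Also $\|v_n\|_1\ge\frac12$, and $v_n$ is orthogonal to each $P_i(r_n\,\cdot)$ in $L^2(\Om_n\cap B_1)$.

By Proposition~\ref{approx}, \eqref{smallc} and the bound $|f_n(x)-f_n(0)|\le|x|^\alpha$, in $B_{r_0/r_n}$ the function $v_n$ weakly solves
\[
L_{\Om_n}v_n=\text{constant}+g_n,\qquad|g_n(x)|\le\e_n|x|^{\alpha+s}\operatorname{dist}(x,\de\Om_n)^{-s},
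\]
with $\e_n\to0$. The constant disappears against test functions. So by \eqref{hardy}, for each $R$ and all large $n$,
\begin{equation}\label{almost}
|D_{\Om_n}(v_n,\vp)|\le C_R\,\e_n\|\vp\|_{H^s(\Om_n)}
\end{equation}
for all test functions $\vp$ supported in $B_R$. Lemma~\ref{cacc}, applied to $v_n(R\,\cdot)$, now bounds $v_n$ in $H^s(\Om_n\cap B_R)$.

\smallskip
\emph{Step 3. The limit.} Along a subsequence, $v_n\circ\Phi_{r_n}$ converges weakly in $H^s(B_R^+)$ and strongly in $L^2(B_R^+)$, for every $R$. The limit $v$ satisfies \eqref{growth}. It belongs to $V_{\rm loc}(\R^N_+)$, because $V(\R^N_+)$ is weakly closed in $H^s(\R^N_+)$.

Let $\vp$ be a test function in $\R^N_+$. The shears preserve volume, so $\vp_n=\vp\circ\Phi_{r_n}^{-1}$ is a test function in $\Om_n$ for large $n$. The ratio $K(\Phi_{r_n}(x)-\Phi_{r_n}(y))/K(x-y)$ tends to $1$ uniformly on bounded sets, and therefore
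\[
D_{\Phi_{r_n}(B_R^+)}(v_n,\vp_n)\to D_{B_R^+}(v,\vp).
\]
By \eqref{tail} and \eqref{almost}, this limit is $O(R^{-2s}+R^{\sigma-2s-1})$. Letting $R\to\infty$ shows that $v\in\mathcal S_\sigma$.

By Theorem~\ref{liouville}, $v$ lies in the span of the limits in \eqref{limitP}. But $v$ is orthogonal to that span in $L^2(B_1^+)$, and $\|v\|_1\ge\frac12$. This is a contradiction.
\end{proof}

\section{Regional Neumann and Dirichlet problems}\label{s6}

\subsection{The global estimates}

We first put the interior estimate in a form that ignores constants on the right-hand side.

\begin{lemma}\label{interior}
Let $U\supset B_1$ be a bounded open set, and let $v\in H^s(U)$ satisfy \eqref{growth} with $M=1$. Assume that $L_Uv=c+g$ weakly in $B_1$, with $c\in\R$ and $|g|\le1$. Then $\|v\|_{C^\tau(B_{1/2})}\le C$ for $0<\tau<2s$. If also $[g]_{C^\alpha(B_1)}\le1$, the same holds for $\tau=2s+\alpha$. The constant does not depend on $U$ or $c$.
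\end{lemma}

\begin{proof}
In $B_{3/4}$, the function $w=v1_{B_1}$ solves $L_{\R^N}w-Ww=c'+g+g_1$, where $c'\in\R$ and
\[
W(x)=\int_{\R^N\setminus U}K(x-y)\,dy,\qquad g_1(x)=\int_{U\setminus B_1}v(y)\big(K(x-y)-K(y)\big)\,dy .
\]
In that ball, $W$, $g_1$ and their derivatives are bounded independently of $U$. Testing the equation with a fixed bump function gives $|c'|\le C$. Now apply fact (b).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmN} and \ref{thmD}: estimates and boundary identities]
We may assume that $\|u\|_{L^2}+\|f\|_{C^\alpha}\le1$. Let $\tau=\sigma$ in the Neumann case, and $\tau=1+\alpha<2s$ in the Dirichlet case. By fact (c), it suffices to bound the $C^\tau$ norm of $u$, respectively $\psi$, in each ball $B_{d(x)/4}(x)$.

If $d(x)\ge r_0/2$, this is Lemma~\ref{interior}. Otherwise $x=d(x)e_N$ in the coordinates of a nearest boundary point. So fix any boundary point, let $P$ be given by Proposition~\ref{expansion}, and let $0<t\le r_0/2$. In $B_{t/2}(te_N)$ we have $d(x)\asymp|x|\asymp t$. By Propositions \ref{approx} and \ref{expansion}, Lemma~\ref{interior} applies to a fixed multiple of $t^{-\sigma}(u-P)(te_N+\frac t2\,\cdot)$. Hence
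\begin{equation}\label{whitney}
\|(u-P)(te_N+t\,\cdot)\|_{C^\tau(B_{1/4})}\le Ct^\sigma .
\end{equation}

\emph{Neumann case.} Here $P$ is a polynomial of degree less than $\sigma$ with bounded coefficients. So \eqref{whitney} bounds $u$ in $C^\sigma(B_{t/4}(te_N))$, as required. If $\sigma>1$, then $\de_NP=0$ gives $|\de_Nu(te_N)|\le Ct^{\sigma-1}$. Thus $\de_\nu u(0)=0$.

\smallskip
\emph{Dirichlet case.} Write $\psi=\psi_0+\psi_1$, with $\psi_0=P/\delta^{2s-1}$. Since $\|\delta^{1-2s}(te_N+t\,\cdot)\|_{C^2(B_{1/4})}\le Ct^{1-2s}$, the bound \eqref{whitney} gives
\[
\|\psi_1(te_N+t\,\cdot)\|_{C^{1+\alpha}(B_{1/4})}\le Ct^{1+\alpha}.
\]
In $\ov\Om\cap B_{r_0}$ we have
\[
\psi_0=\Big(\frac\delta\rho\Big)^{1-2s}\Big(c_0(1+h\rho)+\sum_{i\ge1}c_ix_i\Big),\qquad\frac\delta\rho=\int_0^1\de_N\delta\big(x',\gamma(x')+\lambda\rho\big)\,d\lambda\asymp1 .
\]
So $\psi_0$ is bounded in $C^{1,\beta}$ there, and $\psi$ is bounded in $C^{1+\alpha}(B_{t/4}(te_N))$, as required.

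Finally, $\delta(te_N)=t=\rho(te_N)$ for small $t$, and therefore
\[
\psi(te_N)=c_0(1+ht)+O(t^{1+\alpha}).
\]
As $\nu(0)=-e_N$, this says that $\de_\nu\psi(0)=-h\psi(0)$, which is \eqref{identity}.
\end{proof}

\subsection{Optimality}

Let $\Om=B_1$ and $t=1-|x|^2$. For $z>-1$ and $|x|<1$, Dyda's formula \cite[Theorem 1]{Dy} reads
\[
(-\Delta)^st_+^z=\frac{4^s\Gamma(z+1)\Gamma(\frac N2+s)}{\Gamma(z+1-s)\Gamma(\frac N2)}\ {}_2F_1\big(\tfrac N2+s,\,s-z;\,\tfrac N2;\,1-t\big).
\]
If $z-2s\notin\mathbb Z$, Gauss's connection formula \cite[15.3.6]{AS} turns this into
\begin{equation}\label{dyda}
(-\Delta)^st_+^z=\Lambda(z)\,t^{z-2s}+t^{z-2s+1}a_1(t)+a_2(t),
\end{equation}
where $a_1$ and $a_2$ are analytic near $t=0$, and
\[
\Lambda(z)=\frac{4^s}\pi\,\Gamma(z+1)\Gamma(2s-z)\sin\pi(s-z).
\]
For $z=0$ and $s=\frac12$ the same holds with $\log t$ in place of $t^{z-2s+1}$; see \cite[15.3.12]{AS}. We also recall that, for $v$ vanishing outside $B_1$,
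\begin{equation}\label{regional}
c_{N,s}L_{B_1}v=(-\Delta)^sv-v\,(-\Delta)^s1_{B_1}\qquad\text{in }B_1 .
\end{equation}

\begin{proof}[Proof of Theorems \ref{thmN} and \ref{thmD}: counterexamples]
\emph{Step 1. Radial data.} Let $\max\{0,1-2s\}<\alpha<\alpha_s$, and let $f\in C^\alpha(\ov{B_1})$ be radial with zero mean. The Neumann solution of \eqref{weak} is radial. Add a constant so that it vanishes on $\de B_1$, and call the result $u_f$. By the part of Theorem~\ref{thmN} already proved, $\nabla u_f=0$ on $\de B_1$ and
\begin{equation}\label{below}
|u_f|\le C_\alpha\|f\|_{C^\alpha}\,d^{2s+\alpha}.
\end{equation}
If $s>\frac12$, then $u_f$ also solves the Dirichlet problem.

Fix $\alpha'>\alpha_s$, where we may assume that $\alpha'<1$ and $2s+\alpha'<2$. By \eqref{below}, both $u_f$ and $u_f/\delta^{2s-1}$ are $o(d)$. So by Taylor's formula, either of the properties $u_f\in C^{2s+\alpha'}(\ov{B_1})$ and $u_f/\delta^{2s-1}\in C^{1+\alpha'}(\ov{B_1})$ implies
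\begin{equation}\label{above}
u_f=O(d^{2s+\alpha'}).
\end{equation}
It remains to find a smooth $f$ for which \eqref{above} fails.

\smallskip
\emph{Step 2. A Lipschitz datum.} Let $u_0=t_+^{\beta_1}$ and $f_0=L_{B_1}u_0$. Insert \eqref{dyda}, with $z=\beta_1$ and with $z=0$, into \eqref{regional}. The terms of order $t^{\beta_1-2s}$ cancel, because $\Lambda(\beta_1)=\Lambda(0)$ by \eqref{critical}. The other terms are Lipschitz, because $\beta_1>\max\{1,2s\}$. So $f_0$ is Lipschitz in $\ov{B_1}$.

Since $u_0\in C^{\beta_1}(\R^N)$ and $u_0\le Cd^{2s}$, the truncations of $L_{B_1}u_0$ are uniformly bounded. Hence $D_{B_1}(u_0,\vp)=\int f_0\vp$ for all $\vp\in H^s(B_1)$. In particular $f_0$ has zero mean, and $u_0=u_{f_0}$.

\smallskip
\emph{Step 3. Smooth data.} Suppose that \eqref{above} holds for every $f$ in the Fr\'echet space of radial functions in $C^\infty(\ov{B_1})$ with zero mean. By the Banach--Steinhaus theorem, there is $k\ge1$ such that $|u_f|\le C\|f\|_{C^k}d^{2s+\alpha'}$ for all such $f$.

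Extend $f_0$ to a radial Lipschitz function, mollify it at scale $\lambda\le1$, and subtract the mean. The resulting radial function $f_\lambda$ satisfies $\|f_\lambda\|_{C^k}\le C\lambda^{-k}$ and $\|f_0-f_\lambda\|_{C^\alpha}\le C\lambda^{1-\alpha}$. Together with \eqref{below}, this gives
\[
d^{2s+\alpha_s}\le u_0=u_{f_\lambda}+u_{f_0-f_\lambda}\le C\lambda^{-k}d^{2s+\alpha'}+C_\alpha\lambda^{1-\alpha}d^{2s+\alpha}.
\]
Take $\lambda=d^\e$ with $0<k\e<\alpha'-\alpha_s$. Then take $\alpha$ so close to $\alpha_s$ that $(1-\alpha)\e>\alpha_s-\alpha$. The right-hand side is now $o(d^{2s+\alpha_s})$ as $d\to0$, a contradiction.
\end{proof}

\begin{remark}\label{half}
The constant in \eqref{identity} can be checked independently of Section~\ref{s4}. Let $s>\frac12$. Combine Dyda's formula and \eqref{regional} with the logarithmic connection formulas \cite[15.3.10, 15.3.12]{AS}. Modulo functions in $C^{2s-1}(\ov{B_1})$, this gives
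\[
c_{N,s}L_{B_1}t^{2s-1}\equiv-s\big(\tfrac N2+s-1\big)\Lambda(0)\log t,\qquad c_{N,s}L_{B_1}t^{2s}\equiv2s\Lambda(0)\log t .
\]
Hence $u=t^{2s-1}\big(1+\frac{N+2s-2}4\,t\big)$ solves the Dirichlet problem with a right-hand side in $C^{2s-1}(\ov{B_1})$. Since $t=2\delta-\delta^2$ near $\de B_1$,
\[
\frac u{\delta^{2s-1}}=2^{2s-1}\Big(1+\frac{N-1}2\,\delta+O(\delta^2)\Big),
\]
in agreement with \eqref{identity}.
\end{remark}

\end{document}
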